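\documentclass[12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A Short Proof of the Tyranny of the Least-Informed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golub and Morris showed that higher-order average expectations in a network have a consensus limit, and that this limit is close to the prior expectation of the least-informed agent when everyone else is much better informed. We give a short, self-contained proof. It splits each agent's average belief into a multiple of the least-informed agent's prior and a remainder, and adds up one linear inequality per agent. No auxiliary information structure, perturbation theorem, or passage-time estimate is needed. The resulting bound is stronger than the original: it does not depend on the numbers of states and signals, and it is tight up to an absolute constant.
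\end{abstract}

\maketitle

\section{Introduction}

Suppose that several agents want to act alike, and that each also cares a little about matching an unknown quantity. Each must then estimate the quantity, his neighbors' estimates of it, their estimates of their neighbors' estimates, and so on. \citet{GM}, henceforth GM, show that as the wish to act alike becomes dominant, play converges to one number, the \emph{consensus expectation}, which is determined by the stationary distribution of a Markov chain on signals (their Proposition 1).

The theorem of GM that takes the most work to prove is the \emph{tyranny of the least-informed} (their Proposition 5). Let the agents have different priors but agree on how signals are generated. If agent 1's signal has noise at least $\delta$ and all other signals have noise at most $\varepsilon$, then the consensus expectation is within a multiple of $\varepsilon/\delta$ of agent 1's \emph{prior} expectation. Our purpose is to give a simpler proof of this theorem. We also prove the existence result on which it rests, so that no result is taken from GM or from Markov chain theory.

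\subsection*{The Argument.}
If Ann holds some belief about the state, then her expectation of Bob's posterior is another belief about the state. We ask what this operation does to the share of a belief that consists of agent 1's prior. When Bob is well informed, he destroys at most a fraction of order $\varepsilon$ of that share. When Bob is agent 1, he destroys none of it, and he converts at least a fraction $\delta$ of the remainder into his prior. In a steady state the remainder is created and removed at equal rates, so it has size of order $\varepsilon/\delta$. Section \ref{sec:proof} makes this exact.

\subsection*{Relation to Earlier Work.}
The only earlier proof we know is GM's. It builds a second information structure in which the well-informed agents make no errors, and evaluates the consensus there using a separate result on common priors over signals. It then compares the two stationary distributions by a perturbation theorem of \citet{CM}. That theorem needs two further estimates, one on the distance between the transition matrices and one on mean first passage times (GM, Appendices A.5 and B). Our proof replaces all of this with three consequences of Bayes' rule and one summation. It also improves the bound by a factor of $|\Theta||S|^2/(\gamma_{\min}\rho_{\min})$, in the notation introduced below.

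The ingredients are familiar. The chain on signals is GM's, and the use of Markov chains for iterated expectations goes back to \citet{Samet}. The matrix sending a state to an agent's expected posterior is the iterated-learning chain of \citet{GK}, whose stationary distribution is the agent's prior. \citet{Navarro} study such chains with heterogeneous priors by simulation and experiment. Splitting off a multiple of a fixed distribution is Doeblin's minorization method \citep[see][]{Rosenthal}, and the relative size of the remainder is the separation distance of \citet{AD}. Bounding a stationary error by a one-step error divided by a contraction rate is standard in perturbation theory \citep{Seneta,RS}. What we add is the observation that applying these ideas to beliefs about the state, agent by agent, gives inequalities in which the network cancels.

\medskip

Section \ref{sec:model} sets out the model, and Section \ref{sec:interaction} proves that the consensus expectation exists. Section \ref{sec:tyranny} states and proves the main result. Section \ref{sec:discussion} discusses tightness and incomplete networks. The Appendix concerns only that last section.

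\section{Model}\label{sec:model}

The model is GM's. Measures are row vectors, functions are column vectors, and inequalities between vectors hold entry by entry.

\subsection{Information and the Network}
The set of states $\Theta$ and the set of agents $N$ are finite. Agent $i$ has a finite set $T^i$ of signals. These sets are disjoint, and their union is $S$. After seeing $t^i$, agent $i$ holds a belief $\pi^i(\cdot\mid t^i)$ about the state and the signals, with marginals $\pi^i(\theta\mid t^i)$ and $\pi^i(t^j\mid t^i)$. He is certain of his own signal. His conditional expectation operator is $E^i$.

The \emph{network} is a row-stochastic matrix $\Gamma=(\gamma^{ij})_{i,j\in N}$. Self-weights $\gamma^{ii}>0$ are allowed throughout.

\subsection{Consensus Expectations}
Fix $y:\Theta\to\mathbb R$. Its \emph{higher-order average expectations} are
\[
x^i(1)=E^iy,\qquad x^i(n+1)=\sum_{j\in N}\gamma^{ij}E^ix^j(n).
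\]
Each $x^i(n)$ is a function on $T^i$, and together they form a vector $x(n)\in\mathbb R^S$.

\begin{defn}
If $(1-\beta)\sum_{n\ge1}\beta^{n-1}x(n)$ converges to a constant vector as $\beta\uparrow1$, the constant is the \emph{consensus expectation} $c(y)$.
\end{defn}

\section{The Interaction Structure}\label{sec:interaction}

GM's \emph{interaction structure} is the stochastic matrix on $S$ with entries
\[
B(t^i,t^j)=\gamma^{ij}\pi^i(t^j\mid t^i).
\]
By the definitions, $x(n)=B^{n-1}x(1)$. Beliefs and the network are \emph{jointly connected} if, for each nonempty proper subset $S'$ of $S$, there are $s\notin S'$ and $s'\in S'$ with $B(s,s')>0$.

\begin{prop}[GM, Proposition 1]\label{prop:exist}
Under joint connectedness, exactly one probability vector $p$ on $S$ satisfies $pB=p$. It is strictly positive, the consensus expectation exists, and
\begin{equation}\label{eq:c}
c(y)=\sum_{i\in N}\sum_{t^i\in T^i}p(t^i)\,(E^iy)(t^i).
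\end{equation}
\end{prop}

The argument is a textbook one. Like GM's it uses limit points, but it does not call on the Perron--Frobenius theorem.

\begin{proof}
A vector $v\ge0$ with $vB=v$ is either zero or strictly positive. Otherwise, joint connectedness applied to its zero set gives $s,s'$ with $0=v(s')\ge v(s)B(s,s')>0$. So stationary distributions are strictly positive. If $p$ and $p'$ are two of them and $a=\min_s p(s)/p'(s)$, then $v=p-ap'$ is nonnegative and has a zero entry. Hence $v=0$ and $p=p'$.

Now let $u_\beta$ be row $s$ of $(1-\beta)\sum_{n\ge0}\beta^nB^n$. This is a probability vector, and $u_\beta=(1-\beta)\mathbf 1_s+\beta u_\beta B$, where $\mathbf 1_s$ is the unit mass at $s$. Every limit point of $u_\beta$ as $\beta\uparrow1$ is therefore stationary. By compactness, a stationary $p$ exists, and by uniqueness $u_\beta\to p$. Thus $u_\beta\,x(1)\to p\,x(1)$ for every $s$, which is \eqref{eq:c}.
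\end{proof}

\section{Tyranny of the Least-Informed}\label{sec:tyranny}

\subsection{Common Interpretation of Signals}
Let $|N|\ge2$, and let the network be \emph{complete}, meaning that $\gamma_{\min}=\min_{i\ne j}\gamma^{ij}$ is positive. Agent $i$ has a full-support prior $\rho^i$ on $\Theta$. Everyone agrees that, given $\theta$, signals are independent and $t^i$ has the full-support distribution $\eta^i(\cdot\mid\theta)$. Writing $\mu^i(t^i)=\sum_\theta\rho^i(\theta)\eta^i(t^i\mid\theta)$, we have
\begin{equation}\label{eq:bayes}
\pi^i(\theta\mid t^i)=\frac{\rho^i(\theta)\eta^i(t^i\mid\theta)}{\mu^i(t^i)},
\qquad
\pi^i(t^j\mid t^i)=\sum_\theta\pi^i(\theta\mid t^i)\,\eta^j(t^j\mid\theta)\quad(j\ne i).
\end{equation}
In particular $B(t^i,t^j)>0$ whenever $i\ne j$, so Proposition \ref{prop:exist} applies.

\begin{defn}
The signal distribution $\eta^i$ is \emph{uniformly at least $\delta$-noisy} if $\eta^i(t^i\mid\theta)\ge\delta$ for all $t^i$ and $\theta$. It is \emph{at most $\varepsilon$-noisy} if each state $\theta$ has a signal $t^i_\theta$ with $\eta^i(t^i_\theta\mid\theta)\ge1-\varepsilon$ and $\eta^i(t^i_\theta\mid\theta')\le\varepsilon$ for all $\theta'\ne\theta$.
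\end{defn}

There may be further signals that are not of the form $t^i_\theta$.

\subsection{The Main Result}
Let $\rho_{\min}=\min_{i,\theta}\rho^i(\theta)$ and $y_{\max}=\max_\theta|y(\theta)|$, and let $\mathbf E^{\rho^1}y=\sum_\theta\rho^1(\theta)y(\theta)$ be agent 1's prior expectation.

\begin{prop}\label{prop:main}
Let $\delta\in(0,1)$ and $\varepsilon\in(0,1/2)$. If $\eta^1$ is uniformly at least $\delta$-noisy and $\eta^j$ is at most $\varepsilon$-noisy for every $j\ne1$, then
\begin{equation}\label{eq:main}
\bigl|c(y)-\mathbf E^{\rho^1}y\bigr|\le\frac{4}{\gamma_{\min}\rho_{\min}}\cdot y_{\max}\cdot\frac{\varepsilon}{\delta}.
\end{equation}
\end{prop}

GM's Proposition 5 has the same hypotheses, and its conclusion has the larger coefficient $4|\Theta||S|^2/(\gamma_{\min}\rho_{\min})^2$ in place of $4/(\gamma_{\min}\rho_{\min})$.\footnote{The factor written $\overline y$ in their statement is $y_{\max}$, as the last line of their proof shows.} So it follows from Proposition \ref{prop:main}.

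\subsection{Proof of Proposition \ref{prop:main}}\label{sec:proof}
Write $\rho=\rho^1$ and $r=\varepsilon/\rho_{\min}$. For each agent $j$, define a stochastic matrix on $\Theta$ by
\[
K^j(\theta,\theta')=\sum_{t\in T^j}\eta^j(t\mid\theta)\,\pi^j(\theta'\mid t).
\]
Its row $\theta$ is $j$'s expected posterior in state $\theta$. The noise assumptions enter only through the following lemma.

\begin{lem}\label{lem:K}
For all $\theta,\theta'$ and all $j\ne1$:
\[
\textup{(a)}\ \ \rho K^1=\rho;\qquad
\textup{(b)}\ \ K^1(\theta,\theta')\ge\delta\rho(\theta');\qquad
\textup{(c)}\ \ K^j(\theta,\theta)\ge1-r.
\]
\end{lem}

\begin{proof}
Part (a) says that agent 1's expected posterior is his prior: $\sum_t\mu^1(t)\pi^1(\theta'\mid t)=\rho(\theta')$. Part (b) holds because \eqref{eq:bayes} and $\mu^1(t)\le1$ give $\pi^1(\theta'\mid t)\ge\delta\rho(\theta')$ for every $t$. For (c), put $t=t^j_\theta$, $\alpha=\eta^j(t\mid\theta)\ge1-\varepsilon$ and $\sigma=\rho^j(\theta)$. Since $\mu^j(t)\ge\alpha\sigma$, we have $1-\pi^j(\theta\mid t)\le\varepsilon(1-\sigma)/(\alpha\sigma)$. Hence
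\[
K^j(\theta,\theta)\ge\alpha\,\pi^j(\theta\mid t)\ge\alpha-\frac{\varepsilon(1-\sigma)}{\sigma}\ge1-\frac{\varepsilon}{\sigma}\ge1-r.\qedhere
\]
\end{proof}

\subsubsection*{Step 1: Stationarity in terms of states}
With $p$ as in Proposition \ref{prop:exist}, let
\[
q^i(\theta)=\sum_{t^i\in T^i}p(t^i)\,\pi^i(\theta\mid t^i),
\]
and let $e^i$ be the total mass of $q^i$. Then $\sum_ie^i=1$, and $c(y)=\sum_iq^iy$ by \eqref{eq:c}. By \eqref{eq:bayes}, the equation $p=pB$ reads
\[
p(t^j)=\gamma^{jj}p(t^j)+\sum_{i\ne j}\gamma^{ij}\sum_\theta q^i(\theta)\,\eta^j(t^j\mid\theta).
\]
Multiply by $\pi^j(\cdot\mid t^j)$ and sum over $t^j$. This gives the first equation below, and taking total masses gives the second:
\begin{equation}\label{eq:balance}
q^j=\gamma^{jj}q^j+\sum_{i\ne j}\gamma^{ij}q^iK^j,
\qquad
e^j=\sum_i\gamma^{ij}e^i.
\end{equation}

\subsubsection*{Step 2: One inequality per agent}
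Let $a^i$ be the largest number with $q^i\ge a^i\rho$. The remainder $w^i=q^i-a^i\rho$ is nonnegative and has mass $b^i=e^i-a^i\le e^i$. Since $c(y)-\rho y=\sum_i(w^i-b^i\rho)y$,
\begin{equation}\label{eq:error}
|c(y)-\rho y|\le2y_{\max}\sum_ib^i.
\end{equation}

For $j\ne1$, Lemma \ref{lem:K}(c) gives $q^iK^j\ge a^i\rho K^j\ge(1-r)a^i\rho$. So the first equation in \eqref{eq:balance} implies $a^j\ge(1-r)\sum_i\gamma^{ij}a^i$. Subtracting this from the second equation, and using $\sum_i\gamma^{ij}a^i\le e^j$, we get
\begin{equation}\label{eq:informed}
b^j\le\sum_i\gamma^{ij}b^i+re^j\qquad(j\ne1).
\end{equation}

For agent 1, Lemma \ref{lem:K}(a) and (b) give $q^iK^1=a^i\rho+w^iK^1\ge(a^i+\delta b^i)\rho$. So $a^1\ge\sum_i\gamma^{i1}a^i+\delta z$, where $z=\sum_{i\ne1}\gamma^{i1}b^i$. Subtracting in the same way,
\begin{equation}\label{eq:noisy}
b^1\le\sum_i\gamma^{i1}b^i-\delta z.
\end{equation}

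\subsubsection*{Step 3: Adding up}
Add \eqref{eq:noisy} and all the inequalities \eqref{eq:informed}. The rows of $\Gamma$ sum to one, so $\sum_ib^i$ appears on both sides and cancels, leaving $\delta z\le r$. Also, \eqref{eq:noisy} implies $b^1\le\gamma^{11}b^1+z$. Thus
\begin{equation}\label{eq:z}
(1-\gamma^{11})\,b^1\le z\le r/\delta.
\end{equation}
By completeness, $1-\gamma^{11}\ge\gamma_{\min}$ and $z\ge\gamma_{\min}\sum_{i\ne1}b^i$. Therefore $\sum_ib^i\le2r/(\gamma_{\min}\delta)$, and \eqref{eq:error} yields \eqref{eq:main}. \qed

\section{Concluding Discussion}\label{sec:discussion}

\subsection*{Tightness.}
The bound \eqref{eq:main} has the right order in all four parameters at once. For any $\gamma_{\min}\le1/2$, $\rho_{\min}\le1/4$ and $\delta\le1/2$, Appendix \ref{app:tight} gives an example with three agents, two states and $y_{\max}=1$ in which
\[
\liminf_{\varepsilon\downarrow0}\frac{c(y)-\mathbf E^{\rho^1}y}{\varepsilon}\ge\frac{1}{24\,\gamma_{\min}\rho_{\min}\delta}.
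\]

\subsection*{Incomplete Networks.}
GM (Section 8.3.1) consider dropping both the completeness of the network and the uniform lower bound on agent 1's signal probabilities. They conjecture that $\varepsilon/\delta$ must then be replaced by $\varepsilon/\delta^\kappa$, with $\kappa$ growing with path lengths. Our inequalities show that dropping completeness alone leaves $\kappa=1$. By \eqref{eq:balance}, $e$ is the vector of eigenvector centralities of $\Gamma$. Let $\tau^j$ be the expected time for the chain with matrix $\Gamma$ to reach agent 1 from agent $j$, with $\tau^1=0$.

\begin{prop}\label{prop:general}
Keep the hypotheses of Proposition \ref{prop:main}, but assume only that $\Gamma$ is irreducible. Then
\[
\bigl|c(y)-\mathbf E^{\rho^1}y\bigr|\le\frac{2y_{\max}\,\varepsilon}{\rho_{\min}}\left(\frac{1}{\delta\,e^1(1-\gamma^{11})}+\sum_je^j\tau^j\right).
\]
\end{prop}

The proof is in Appendix \ref{app:general}. We make no claim about the other relaxation, in which some of agent 1's signal probabilities may vanish.

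\appendix

\section{Omitted Proofs}

\subsection{The Tightness Example}\label{app:tight}
Let $\Theta=\{0,1\}$ and $y(\theta)=\theta$. Fix $g\in(0,1/2]$, $m\in(0,1/4]$ and $\delta\in(0,1/2]$. There are three agents, with
\[
\gamma^{12}=\gamma^{13}=\tfrac12,\qquad\gamma^{21}=\gamma^{31}=g,\qquad\gamma^{23}=\gamma^{32}=1-g.
\]
Agent 1's prior is uniform, while $\rho^2(0)=\rho^3(0)=m$. Each signal is a binary report of the state. It is wrong with probability $\delta$ for agent 1, and with probability $\varepsilon$ for the others. Thus $\gamma_{\min}=g$, $\rho_{\min}=m$ and $e^1=g/(1+g)\le1/3$. Also $q^2=q^3$, by symmetry and the uniqueness of $p$.

Each $K^j$ is a two-state stochastic matrix that preserves $\rho^j$, as in Lemma \ref{lem:K}(a). So $\nu K^j=(1-\lambda_j)\nu+\lambda_j\rho^j$ for every probability vector $\nu$, where
\[
\lambda_j=K^j(0,1)+K^j(1,0)=\sum_{t\in T^j}\frac{\eta^j(t\mid0)\,\eta^j(t\mid1)}{\mu^j(t)}.
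\]
Here $\lambda_1=4\delta(1-\delta)$, and $\lambda_2/\varepsilon\to1/(m(1-m))$ as $\varepsilon\downarrow0$. Put $v_i=q^i(1)/e^i-\frac12$. Then \eqref{eq:balance} becomes
\[
v_1=(1-\lambda_1)v_2,\qquad v_2=(1-\lambda_2)\bigl(gv_1+(1-g)v_2\bigr)+\lambda_2\bigl(\tfrac12-m\bigr).
\]
Solving, we find $v_1,v_2\ge0$ and
\[
c(y)-\tfrac12=e^1v_1+(1-e^1)v_2\ \ge\ \frac23\,v_2=\frac23\cdot\frac{\lambda_2(\frac12-m)}{\lambda_2+(1-\lambda_2)g\lambda_1}.
\]
After division by $\varepsilon$, the right side tends to a limit of at least $\frac23\cdot\frac14\cdot\frac{1}{4gm\delta}=\frac{1}{24gm\delta}$.

\subsection{Proof of Proposition \ref{prop:general}}\label{app:general}
Since $\Gamma$ is irreducible and $|N|\ge2$, any agent can reach any agent, himself included, by a walk of positive length without self-loops. Signals have full support, so along such a walk any initial signal leads to any final signal with positive probability. Hence joint connectedness holds. Nothing in Section \ref{sec:proof} up to and including \eqref{eq:z} uses completeness in any other way.

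For $i\ne1$ we have $(\Gamma\tau)^i=\tau^i-1$. Together with $e\Gamma\tau=e\tau$, this gives $(\Gamma\tau)^1=1/e^1-1$. Multiply \eqref{eq:informed} by $\tau^j$ and sum over $j\ne1$:
\[
\sum_jb^j\tau^j\le\sum_ib^i(\tau^i-1)+\frac{b^1}{e^1}+r\sum_je^j\tau^j.
\]
So $\sum_ib^i\le b^1/e^1+r\sum_je^j\tau^j$. Bounding $b^1$ by \eqref{eq:z} and applying \eqref{eq:error} gives the claim. \qed

\end{document}
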